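\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Level sets and weak Besov spaces]{Level sets of inner functions and weak Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short elementary proof is given for the theorem of Gr\"ohn and Nicolau that an inner
function lies in a weak Besov space exactly when it is an exponential Blaschke product.
\end{abstract}

\maketitle


\section{Introduction}

Write $\H(\D)$ for the class of functions holomorphic in the unit disc $\D$. An inner
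function is a bounded member of $\H(\D)$ whose radial limits have modulus one at almost
every (a.e.) point of $\partial\D$. Such a function factors into a Blaschke product and
a singular inner function \cite[Chapter~II]{G1981}, and an old question asks what the
size of its derivative reveals about these two factors.

For derivatives in Hardy and Bergman spaces the subject goes back to Ahern, Clark,
Protas and others \cite{A1979,AC1974,P1973}; accounts of the later developments can be
found in \cite{GGJ2011,M2013}. We recall only the results closest to this note.
Let $1<p<\infty$, and let $d\mu_p(z)=(1-\abs{z})^{p-2}\,dA(z)$, where $dA$ is area
measure. Kim \cite{K1984} proved that no infinite Blaschke product has its derivative in
$L^p(\D,\mu_p)$. Some infinite products are admitted once $L^p$ is replaced by weak $L^p$.

We call a Blaschke product exponential if the number of its zeros in
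\begin{equation*}
  \mathcal{A}_j=\big\{z\in\D : 2^{-j}<1-\abs{z}\leq 2^{-j+1}\big\}, \quad j\in\N,
\end{equation*}
is bounded independently of $j$. Verbitski\u{\i} \cite{V1982} identified these products
by their mean Lipschitz regularity, and related descriptions appear in
\cite{AJ1984,J2009}. Cima and Nicolau \cite{CN2015} showed that they are the Blaschke
products with derivative in the weak Hardy space $H^1_w$. Gr\"ohn and Nicolau
\cite{GN2014} then proved that they are the inner functions with derivative in weak
$L^p(\D,\mu_p)$. Our purpose is to give a simpler proof of this last theorem. None of
the results on derivatives quoted above is used.


\subsection{Notation}

Zeros are always repeated according to multiplicity. A Blaschke product may carry a
unimodular constant factor, and may have finitely many zeros or none. The length of
$E\subset\partial\D$ is denoted by $\abs{E}$. We write $a\lesssim b$ if $a\leq Cb$ for a
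constant $C$ depending only on $p$.

For $1<p<\infty$, the weak Besov space $\B^p_w$ consists of those $f\in\H(\D)$ for which
\begin{equation*}
  \nm{f}_{\B^p_w}
  =\sup_{0<\lambda<\infty}\lambda\,\mu_p\big(\{z\in\D:\abs{f'(z)}>\lambda\}\big)^{1/p}<\infty .
\end{equation*}
If $K=\nm{f}_{\B^p_w}$ and $G\subset\D$ is measurable, then integration of the
distribution function gives Kolmogorov's inequality
\begin{equation}\label{eq:kolmogorov}
  \int_G\abs{f'}\,d\mu_p
  \leq\int_0^\infty\min\big\{\mu_p(G),\,K^p\lambda^{-p}\big\}\,d\lambda
  =\frac{p}{p-1}\,K\,\mu_p(G)^{1-1/p}.
\end{equation}

Two textbook facts are needed; see \cite[Chapters~I and~II]{G1981}. The first is the
canonical factorization: if $B$ is inner with zeros $\{z_k\}$, then there is a finite
positive singular measure $\nu$ on $\partial\D$ such that
\begin{equation}\label{eq:factorization}
  \abs{B(z)}^2
  =\exp\left(-2\int_{\partial\D}\frac{1-\abs{z}^2}{\abs{1-\overline{w}z}^2}\,d\nu(w)\right)
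  \prod_k\left(1-\frac{(1-\abs{z}^2)(1-\abs{z_k}^2)}{\abs{1-\overline{z}_kz}^2}\right),
\end{equation}
and $B$ is a Blaschke product precisely when $\nu=0$. The second is that a measure on
$\partial\D$ with bounded Poisson integral is absolutely continuous.


\subsection{Level sets of inner functions}

Given an inner function $B$, consider the open sets
\begin{equation}\label{eq:level}
  E_r=\big\{\xi\in\partial\D:\abs{B(r\xi)}^2<e^{-1/16}\big\},\quad 0<r<1.
\end{equation}
The level $e^{-1/16}$ is chosen only to make the arithmetic convenient. A single bound
on the length of $E_r$ both excludes the singular factor and controls the zeros.

\begin{proposition}\label{prop:level}
Let $B$ be inner, and suppose that there is a constant $0<L<\infty$ such that
$\abs{E_r}\leq L(1-r)$ for all $1/2\leq r<1$. Then $B$ is an exponential Blaschke product.
\end{proposition}

This criterion is in the spirit of the descriptions by integral means in
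\cite{AJ1984,J2009,V1982}. Level sets are also used in \cite[Theorem~1]{GN2017} to
describe the Blaschke products with derivative in $H^p$ for $1/2<p<1$.


\subsection{Derivatives of inner functions}

The following is \cite[Theorem~2]{GN2014}.

\begin{theorem}[Gr\"ohn and Nicolau]\label{thm:main}
For every $1<p<\infty$, the inner functions contained in $\B^p_w$ are exactly the
exponential Blaschke products.
\end{theorem}

The proof in \cite{GN2014} removes the singular factor by a theorem of Ahern
\cite{A1983}. It then uses Carleson measures to reduce to finite products of
interpolating Blaschke products, and counts the zeros by means of a lower bound for the
derivative of such products. The converse is deduced from \cite{CN2015} and an embedding
of $H^1_w$, which rests on the non-tangential maximal function. All of these ingredients
are avoided here. In particular, no separation of the zeros and no pointwise lower bound
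for $\abs{B'}$ is required.

Three ideas are borrowed. Playing Kolmogorov's inequality against the radial variation
of $B$ comes from the proof of \cite[Proposition~5]{GN2014}, where it is done over arcs.
The main point of this note is to do it over the whole set $E_r$, which gives the
hypothesis of Proposition~\ref{prop:level} at once. Counting zeros through the overlap
of the arcs below them, and discarding an enlarged neighborhood of each zero to get a
weak-type bound, are both adapted from the proof of \cite[Theorem~1]{CN2015}. There they
are applied to the boundary values of $B'$, whereas we work inside $\D$.

Section~\ref{sec:level} contains the proof of Proposition~\ref{prop:level}, and
Section~\ref{sec:main} that of Theorem~\ref{thm:main}.


\section{Proof of Proposition~\ref{prop:level}}\label{sec:level}

With $\{z_k\}$ and $\nu$ as in \eqref{eq:factorization}, let
$\sigma=2\nu+\sum_k(1-\abs{z_k}^2)\,\delta_{z_k}$, where $\delta_{z_k}$ is the unit mass
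at $z_k$, and define
\begin{equation*}
  U(z)=\int_{\overline{\D}}\frac{1-\abs{z}^2}{\abs{1-\overline{w}z}^2}\,d\sigma(w),
  \quad z\in\D.
\end{equation*}
Since $1-x\leq e^{-x}$, formula \eqref{eq:factorization} gives $\abs{B}^2\leq e^{-U}$.
Hence
\begin{equation}\label{eq:outside}
  U(r\xi)\leq 1/16,\quad \xi\in\partial\D\setminus E_r.
\end{equation}

We first extend this bound to whole circles, by the usual proof of Harnack's inequality.
Fix $1/2<r_0<1$ with $L(1-r_0)\leq\pi$, and let $r_0\leq r<1$ and $\xi\in\partial\D$.
The arc of length $2L(1-r)$ centered at $\xi$ is too long to lie in $E_r$, so it contains
a point $\eta\notin E_r$. For every $\abs{w}\leq1$,
\begin{equation*}
  \abs{1-\overline{w}r\eta}\leq\abs{1-\overline{w}r\xi}+L(1-r)
  \leq(1+L)\,\abs{1-\overline{w}r\xi},
\end{equation*}
and therefore
\begin{equation}\label{eq:bounded}
  U(r\xi)\leq(1+L)^2\,U(r\eta)\leq(1+L)^2/16 .
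\end{equation}
In particular, the Poisson integral of $\nu$ is bounded near $\partial\D$, and hence in
$\D$. As $\nu$ is singular, it vanishes. Thus $B$ is a Blaschke product.

To count the zeros in $\mathcal{A}_j$, put $h=2^{-j}$ and $r=1-h$, where $j$ is so large
that $r\geq r_0$. For $z_k\in\mathcal{A}_j$, let $I_k\subset\partial\D$ be the arc of
length $2h$ centered at $z_k/\abs{z_k}$. If $\xi\in I_k$, then
$\abs{1-\overline{z}_kr\xi}\leq(1-r\abs{z_k})+h\leq4h$, so the contribution of $z_k$ to
$U(r\xi)$ is
\begin{equation*}
  \frac{(1-r^2)(1-\abs{z_k}^2)}{\abs{1-\overline{z}_kr\xi}^2}
  >\frac{h\cdot h}{(4h)^2}=\frac1{16}.
\end{equation*}
By \eqref{eq:outside} each arc $I_k$ lies in $E_r$, and by \eqref{eq:bounded} no point
belongs to more than $(1+L)^2$ of them. Consequently,
\begin{equation*}
  2h\cdot\#\{k:z_k\in\mathcal{A}_j\}=\sum_{z_k\in\mathcal{A}_j}\abs{I_k}
  \leq(1+L)^2\,\abs{E_r}\leq L(1+L)^2\,h .
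\end{equation*}
This bounds the number of zeros in $\mathcal{A}_j$ uniformly for all large $j$. The
remaining annuli lie in a compact subset of $\D$, which contains only finitely many
zeros. \qed


\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The two implications are independent of each other.


\subsection{Proof of necessity}

Let $B$ be inner with $K=\nm{B}_{\B^p_w}<\infty$, and fix $1/2\leq r<1$. For
$0<s\leq1/2$, define
\begin{equation*}
  G_s=\big\{t\xi:\xi\in E_r,\ 1-s\leq t<1-s/2\big\}.
\end{equation*}
On $G_s$ the measure $d\mu_p=(1-t)^{p-2}\,t\,dt\,\abs{d\xi}$ is comparable to
$s^{p-2}\,dt\,\abs{d\xi}$, with constants depending only on $p$. Hence
$\mu_p(G_s)\lesssim s^{p-1}\abs{E_r}$, and \eqref{eq:kolmogorov} yields
\begin{align*}
  \int_{E_r}\int_{1-s}^{1-s/2}\abs{B'(t\xi)}\,dt\,\abs{d\xi}
  &\lesssim s^{2-p}\int_{G_s}\abs{B'}\,d\mu_p\\
  &\lesssim K\,s^{2-p}\big(s^{p-1}\abs{E_r}\big)^{1-1/p}
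  =K\,s^{1/p}\,\abs{E_r}^{1-1/p}.
\end{align*}
Since $B$ is inner, a.e.\ $\xi\in E_r$ satisfies
$\int_r^1\abs{B'(t\xi)}\,dt\geq1-\abs{B(r\xi)}>1-e^{-1/32}$. Summing the previous
estimate over $s=2^{-n}(1-r)$ for $n=0,1,2,\dotsc$, we obtain
\begin{equation*}
  \abs{E_r}\lesssim\int_{E_r}\int_r^1\abs{B'(t\xi)}\,dt\,\abs{d\xi}
  \lesssim K\,(1-r)^{1/p}\,\abs{E_r}^{1-1/p}.
\end{equation*}
Thus $\abs{E_r}\lesssim K^p(1-r)$, and $B$ is an exponential Blaschke product by
Proposition~\ref{prop:level}.


\subsection{Proof of sufficiency}

Let $B$ be a Blaschke product with at most $M\geq1$ of its zeros $\{z_k\}$ in each
$\mathcal{A}_j$, and write $d_k=1-\abs{z_k}$. Every Blaschke factor is bounded by one,
so the product rule gives
\begin{equation}\label{eq:derivative}
  \abs{B'(z)}\leq\sum_k\frac{1-\abs{z_k}^2}{\abs{1-\overline{z}_kz}^2}
  \leq2\sum_k\frac{d_k}{\abs{1-\overline{z}_kz}^2},\quad z\in\D.
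\end{equation}
Given $0<\lambda<\infty$, put $\delta=40M/\lambda$ and
\begin{equation*}
  \varepsilon_k=\min\{d_k/\delta,\,\delta/d_k\}^{1/3}\leq1,\qquad
  \Omega_k=\big\{z\in\D:\abs{1-\overline{z}_kz}<\delta\varepsilon_k\big\}.
\end{equation*}
Each interval $(2^n\delta,2^{n+1}\delta]$, $n\in\Z$, contains $d_k$ for at most $2M$
indices $k$. Hence
\begin{equation}\label{eq:sum}
  \sum_k\varepsilon_k\leq4M\sum_{n=0}^\infty2^{-n/3}\leq20M .
\end{equation}

If $z\in\D\setminus\Omega_k$, then
$d_k/\abs{1-\overline{z}_kz}^2\leq\varepsilon_k/\delta$. For $d_k\leq\delta$ this holds
because $d_k=\delta\varepsilon_k^3$, and for $d_k>\delta$ because the left-hand side is
at most $1/d_k=\varepsilon_k^3/\delta$. By \eqref{eq:derivative} and \eqref{eq:sum}, we
have $\abs{B'}\leq40M/\delta=\lambda$ outside $\bigcup_k\Omega_k$.

It remains to measure $\Omega_k$. Both $\abs{z-z_k}$ and $1-\abs{z}$ are at most
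$\abs{1-\overline{z}_kz}$, and so they are smaller than $R=\delta\varepsilon_k$ on
$\Omega_k$. A circle meets a disc of radius $R$ in a set of length at most $2\pi R$,
and integration over the circles $\abs{z}=1-s$ gives
\begin{equation*}
  \mu_p(\Omega_k)\leq2\pi R\int_0^Rs^{p-2}\,ds
  =\frac{2\pi}{p-1}\,(\delta\varepsilon_k)^p\lesssim\delta^p\varepsilon_k .
\end{equation*}
Using \eqref{eq:sum} once more, we conclude that
\begin{equation*}
  \mu_p\big(\{z\in\D:\abs{B'(z)}>\lambda\}\big)\leq\sum_k\mu_p(\Omega_k)
  \lesssim M\delta^p\lesssim\frac{M^{p+1}}{\lambda^p}.
\end{equation*}
Hence $B\in\B^p_w$, and Theorem~\ref{thm:main} is proved. \qed


\end{document}
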